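\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\diff}{\,\triangle\,}

\title{Minimax classification on the whole Besov scale\\ by decorated dyadic cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax excess risk in binary classification is determined up to constant factors when the regression function lies in a Besov ball of $B^\beta_\infty(L_p)$ and a margin condition of order $\alpha$ holds. All $0\le\alpha<\infty$, $\beta>0$ and $0<p\le\infty$ are covered, for arbitrary marginals, for bounded densities and for a scale of conditions between the two. There are six regimes, and logarithmic factors are necessary in three of them. One penalized set estimator attains all the rates without knowing any parameter. In the range $\beta p>d$, where Binev, Cohen, Dahmen and DeVore obtained the rate up to a logarithm for $\beta\le2$, a decorated tree attains the exact rate for every $\beta$ and every marginal, and is computed in $O(n\log^4n)$ operations.
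\end{abstract}

\section{Introduction}

Classifiers built on data-dependent partitions can concentrate their degrees of freedom where the regression function is irregular. The smoothness conditions that reflect this ability are of Besov type. The aim of this paper is to find the best possible risk under each such condition, and to attain it with algorithms that can be implemented.

Let $X=[0,1]^d$, and let $(x_i,y_i)$, $1\le i\le n$, be independent draws from a probability measure $\rho$ on $X\times\{-1,1\}$, with marginal $\rho_X$ and regression function $\eta(x)=\mathbb E(y|x)\in[-1,1]$. For $S\subset X$, write $\rho_S=\rho_X(S)$ and $\eta_S=\int_S\eta\,d\rho_X$. A classifier is identified with the set $S$ on which it predicts $1$. Its misclassification probability exceeds that of the Bayes set $\Omega^*=\{\eta\ge0\}$ by
\[
\cE(S):=\eta_{\Omega^*}-\eta_S=\int_{S\diff\Omega^*}|\eta|\,d\rho_X .
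\]
We denote by $\cD_j$ the partition of $X$ into dyadic cubes of side $2^{-j}$, and call $j$ their level.

Given $0\le\alpha<\infty$, $\beta>0$, $0<p\le\infty$, $0\le\sigma\le d$ and $K\ge1$, the model class $\cM$ consists of all $\rho$ such that
\begin{align}
\rho_X\{|\eta|\le t\}&\le Kt^\alpha, && t>0,\label{margin}\\
\|\Delta_h^{\lfloor\beta\rfloor+1}\eta\|_{L_p}&\le K|h|^\beta, && h\in\mathbb R^d,\label{besov}\\
\rho_Q&\le K2^{-j\sigma}, && Q\in\cD_j,\ j\ge0.\label{growth}
\end{align}
The first is Tsybakov's margin condition. The second bounds the seminorm of $B^\beta_\infty(L_p)$; the norm is taken for Lebesgue measure on the set where the finite difference is defined. The third is void for $\sigma=0$, and for $\sigma=d$ it says that $\rho_X$ has a bounded density. When $\sigma<d$ the marginal may be singular, and we then also require $\eta$ to be continuous, so that \eqref{besov} has a bearing on its values $\rho_X$-almost everywhere. No modulus of continuity is imposed.

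Our starting point is the main theorem of Binev, Cohen, Dahmen and DeVore \cite[Theorem 6.3]{BCDD}. For $\beta\le2$, $\beta p>d$ and $\sigma=0$, they show that dyadic trees with a hyperplane cut on each leaf satisfy, with high probability,
\begin{equation}\label{old}
\cE(\widehat\Omega)\le C\Big(\frac{\log n}n\Big)^{\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d}} .
\end{equation}
Their bound for the cost of finding the hyperplanes is $n^{d+2}$. They note that cuts of higher degree would extend \eqref{old} to larger $\beta$, but that these seem hard to implement.

To describe our results, put
\[
\theta:=1-\frac{d-\beta p}{\sigma}\quad(\sigma>0),\qquad
\ell_n:=\begin{cases}1,&(\alpha,\sigma)=(0,d),\\ (\log n)^{\max\{1,p\}},&\text{otherwise},\end{cases}
\]
and define $\varepsilon_n$ by the following table, whose six cases exhaust the parameters.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cll}
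&\text{range}&\varepsilon_n\\ \hline
\text{(a)}&\beta p>d&n^{-(1+\alpha)/(2+\alpha+d/\beta)}\\
\text{(b)}&\beta p=d,\ \sigma>0&(\ell_n/n)^{(1+\alpha)/(2+\alpha+p)}\\
\text{(c)}&d-\sigma<\beta p<d,\ p+2\theta>1&n^{-\theta(1+\alpha)/(\alpha+p+2\theta)}\\
\text{(d)}&d-\sigma<\beta p<d,\ p+2\theta=1&n^{-\theta}(\log n)^{1+\theta}\\
\text{(e)}&d-\sigma<\beta p<d,\ p+2\theta<1&n^{-\theta}(\log n)^{\theta}\\
\text{(f)}&\beta p\le d-\sigma&1
\end{array}
\]
Our main result, contained in Theorems \ref{upper} and \ref{lower}, is that for $K\ge K_0(d,\alpha,\beta,p,\sigma)$,
\begin{equation}\label{main}
\inf_{\widehat\Omega}\ \sup_{\rho\in\cM}\ \mathbb E\,\cE(\widehat\Omega)\asymp\varepsilon_n ,
\end{equation}
the infimum being over all classification rules. The upper bound holds for every $K$ and with high probability, for one classifier that depends on none of the parameters. For a fixed bound on $\beta$, this classifier is computable in polynomial time. In case (a), which contains the range of \eqref{old}, Theorem \ref{fast} attains $\varepsilon_n$ with a decorated tree that costs $O(n\log^4n)$ operations, for every $\beta$ and every marginal.

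For bounded densities, cases (a) and (c) combine into
\[
\varepsilon_n=n^{-\frac{(1+\alpha)\beta}{2\beta+d+\alpha\max\{\beta,d/p\}}},\qquad p>\frac d{d+2\beta},\quad p\ne\frac d\beta .
\]
For example, $\beta=p=1$ and $d\ge2$, which covers functions of bounded variation, gives the exponent $(1+\alpha)/(2+d+\alpha d)$. For arbitrary marginals, case (f) shows that the condition $\beta p>d$ in \eqref{old} cannot be relaxed within the scale $B^\beta_\infty(L_p)$; see, however, Remark \ref{endpoint}.

Some parts of \eqref{main} were known. In case (a), the order of the minimax risk follows from Theorems 4.1 and 4.2 of Audibert and Tsybakov \cite{AT} and entropy bounds of Birman--Solomjak type \cite{BS}. Their classifier searches an exponentially large net that depends on the parameters. Lecu\'e \cite{L} obtained adaptive rules on H\"older classes by aggregation. Our contribution in case (a) is thus an adaptive algorithm of nearly linear cost. For $\sigma=d$ and $d/(d+\beta)<p\le d/\beta$, Theorem 4.2 of \cite{AT} also gives nonadaptive upper bounds with any exponent strictly smaller than those in (b) and (c). For $\alpha=0$, the exponent $\beta/(2\beta+d)$ goes back to Yang \cite{Y}. Recently, Xu, Ghosh and Tan \cite{XGT} obtained rates with logarithmic factors for trees on piecewise anisotropic Besov classes of smoothness at most one, with a classification lower bound for $p=\infty$. To our knowledge, the exact orders under a margin condition in (b)--(e) are new. The transition from (c) to (e) is analogous to the one between dense and sparse regimes in function estimation \cite{DJKP}. We do not treat the limit $\alpha=\infty$, or the smaller classes in which $\rho_X$ is also bounded from below.

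Two earlier ideas enter our estimation bound. Hanneke, Wang and Xu \cite{HWX} remove the logarithm for VC classes containing the Bayes set by splitting $X$ according to the size of $|\eta|$. Scott and Nowak \cite{SN} use penalties that charge less for cells of small empirical mass. We combine the two by a chaining argument, for families of cubes that need not form a tree. This freedom matters when $\beta p<d$, because the ancestors of an isolated small cube can cost much more than the cube itself.

Sections \ref{sec:est} and \ref{sec:app} bound the estimation and approximation errors, and Section \ref{sec:risk} combines them. Section \ref{sec:fast} introduces the fast algorithm. Lower bounds are proved in Section \ref{sec:low}, and operations are counted in Section \ref{sec:num}.

Throughout, $a\ge1$ is arbitrary but fixed, and \emph{with high probability} means with probability at least $1-Cn^{-a}$. Constants may depend on $a$, $d$, the polynomial degree and the parameters of $\cM$, but not on $n$ or $\rho$. We assume that $n$ exceeds such a constant.

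\section{A bound for the estimation error}\label{sec:est}

Let $\Pi_k$ be the space of polynomials of total degree at most $k$, and $D=\dim\Pi_k$. A \emph{decorated family} is a finite set $\Lambda$ of dyadic cubes, possibly nested, with a polynomial $P_Q\in\Pi_k$ attached to each $Q\in\Lambda$. If $Q(x)$ is the smallest cube of $\Lambda$ containing $x$, the associated classifier is
\[
S_\Lambda:=\Big\{x\in\bigcup_{Q\in\Lambda}Q:\ P_{Q(x)}(x)\ge0\Big\}.
\]
Let $\cS_m$ be the collection of all $S_\Lambda$ with $\#\Lambda\le m$.

\begin{lemma}\label{vc}
The VC dimension of $\cS_m$ is at most $Cm$.
\end{lemma}

\begin{proof}
Fix $N\ge mD$ points. The traces of dyadic cubes on them are nested or disjoint, so there are at most $2N$ traces, and at most $(2eN/m)^m$ ways to choose $m$ or fewer. Given the traces of $\Lambda$, group the covered points by the smallest trace containing them. A single polynomial is used on each group. The resulting subsets are thus of the form $\{f\ge0\}$ with $f$ in a linear space of dimension at most $mD$, and by Sauer's lemma they number at most $(eN/(mD))^{mD}$. Shattering therefore requires $2^{N/m}\le(2eN/m)^{D+1}$, which bounds $N/m$.
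\end{proof}

We write
\[
\bar\rho_S=\frac1n\sum_{i=1}^n\chi_S(x_i),\qquad \bar\eta_S=\frac1n\sum_{i=1}^ny_i\chi_S(x_i),\qquad \nu(S)=\bar\eta_S-\eta_S .
\]
We shall use the following theorem of Li, Long and Srinivasan \cite{LLS}; see also \cite[Section 2]{HS}. There is an absolute constant $c_0$ with this property. Let $\mu_N$ be the empirical measure of $N$ independent draws from a probability measure $\mu$, let $0<\epsilon<1$, $0<v\le1/2$ and $V,u\ge1$, and suppose that $N\epsilon^2v\ge c_0(V\log(1/v)+u)$. Then, with probability at least $1-e^{-u}$, all sets $A$ of a given class of VC dimension at most $V$ satisfy
\begin{equation}\label{lls}
|\mu_N(A)-\mu(A)|\le\epsilon(\mu(A)+v).
\end{equation}
We need a localized form, similar to bounds in \cite{GK,HWX}.

\begin{lemma}\label{local}
Let $\mathcal A$ be a class of subsets of $U\subset X$ of VC dimension at most $V$, and let $0<\lambda\le1$, $M\ge2$ and $V,u\ge1$. With probability at least $1-4e^{-u}$, all $A\in\mathcal A$ satisfy
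\[
\max\{|\nu(A)|,|\bar\rho_A-\rho_A|\}\le\lambda\rho_A+C\Big(\frac{V\log M+u}{n\lambda}+\frac{\lambda\rho_U}M\Big).
\]
\end{lemma}

\begin{proof}
We may assume $\rho_U>0$. It suffices to obtain the bound with first term $3\lambda\rho_A$ when $\lambda\le1/3$. Condition on the number $N$ of sample points in $U$, and let $\mu$ be the law of $(x,y)$ given $x\in U$. Put $T=c_0(V\log M+u)$, and consider the two classes of sets $A'=A\times\{1\}$ and $A'=A\times\{-1\}$.

If $N\lambda^2\ge2T$, use \eqref{lls} with $\epsilon=\lambda$ and $v=\max\{1/M,T/(N\lambda^2)\}$. If $0<N\lambda^2<2T$, use $v=1/2$ and $\epsilon=(2T/N)^{1/2}$, or the trivial bound $1$ when this $\epsilon$ is at least $1$. In all cases, the number $N_{A'}$ of observations in $A'$ satisfies
\[
|N_{A'}-N\mu(A')|\le\lambda N(\mu(A')+1/M)+3T/\lambda .
\]
By Bernstein's inequality, $|N-n\rho_U|\le\lambda n\rho_U+2u/\lambda$ with probability at least $1-2e^{-u}$. Hence
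\[
|N_{A'}-n\rho(A')|\le3\lambda n\rho(A')+2\lambda n\rho_U/M+C(T+u)/\lambda .
\]
Add these bounds for the two labels and divide by $n$.
\end{proof}

Taking $U=X$, $\lambda=1/2$ and $M=n$, we see that on any fixed class of bounded VC dimension, with high probability,
\begin{equation}\label{masses}
\rho_A\le2\bar\rho_A+C\frac{\log n}n,\qquad \bar\rho_A\le2\rho_A+C\frac{\log n}n .
\end{equation}

We now define the penalty. Fix a dyadic number $t=2^{-I}\in[n^{-1/2},1/2]$, and set
\[
\lambda_r=2^rt,\qquad w_r=\frac{r+1}{n\lambda_r^2},\qquad \pi_r=\lambda_rw_r,\qquad 0\le r\le I .
\]
Then $w_0\le1$, $\pi_0=1/(nt)$, and
\begin{equation}\label{ratios}
\frac14\le\frac{w_{r+1}}{w_r}\le\frac12,\qquad \frac12\le\frac{\pi_{r+1}}{\pi_r}\le1,\qquad \sum_{i\ge r}\pi_i\le4\pi_r .
\end{equation}
The \emph{rank} $r(Q)$ of a cube is the largest $r\le I$ with $\bar\rho_Q\le w_r$, or $0$ if there is none. The rank of a subcube of $Q$ is at least $r(Q)$. Put
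\[
\pen(\Lambda):=\sum_{Q\in\Lambda}\pi_{r(Q)}\le\frac{\#\Lambda}{nt},\qquad e_n(t):=t^{1+\alpha}+\frac{\log n}{nt}.
\]

\begin{theorem}\label{deviation}
Assume \eqref{margin}, and let $t\le n^{-\delta}$ for some $\delta>0$. There is a constant $\kappa_0\ge1$, depending also on $\delta$, such that with high probability all decorated families satisfy
\[
|\nu(S_\Lambda)-\nu(\Omega^*)|\le\tfrac12\cE(S_\Lambda)+\kappa_0\big(\pen(\Lambda)+e_n(t)\big).
\]
\end{theorem}

\begin{proof}
Partition $X$ into $U_0=\{|\eta|\le t\}$ and $U_i=\{\lambda_{i-1}<|\eta|\le\lambda_i\}$, $1\le i\le I$, and put $U_{<i}=\bigcup_{l<i}U_l$. Let $U$ be one of $U_i\cap\Omega^*$, $U_i\setminus\Omega^*$ and $U_{<i}$, so that $\rho_U\le K\lambda_i^\alpha$. Apply Lemmas \ref{vc} and \ref{local} with
\[
\lambda=\lambda_i/4,\qquad M=2^{(2+\alpha)(i+1)},\qquad u=m+(a+1)\log n .
\]
By a union bound, with high probability,
\begin{equation}\label{shell}
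|\nu(A)|\le\frac{\lambda_i}4\rho_A+C\big(m\pi_i+2^{-i}e_n(t)\big),\qquad A\in\{U\cap S,\ U\setminus S\},
\end{equation}
for all $i$, all three $U$, all $m\ge1$ and all $S\in\cS_m$. This extends to $m=0$ because $\pi_i\le C2^{-i}e_n(t)$. We also assume \eqref{masses} for dyadic cubes. Since
\begin{equation}\label{floor}
w_r\ge w_I\ge\delta\log n/n,
\end{equation}
a cube of rank $r\ge1$ then has $\rho_Q\le Cw_r$.

Fix $\Lambda$ and let $S=S_\Lambda$. Let $N_r$ be the number of cubes of rank $r$ in $\Lambda$, and $W_r$ their union. Then
\begin{equation}\label{Wr}
\sum_{r\ge1}\lambda_r\rho_{W_r}\le C\sum_rN_r\pi_r=C\pen(\Lambda).
\end{equation}
Let $S_r$ be the classifier defined by the cubes of $\Lambda$ of rank at most $r$. Thus $S_I=S$, and $S_r$ agrees with $S_{r-1}$ outside $W_r$. Telescoping on each $U_i$ gives
\begin{align}
\nu(S)-\nu(\Omega^*)={}&\sum_{i=0}^I\big[\nu(S_i\cap U_i)-\nu(\Omega^*\cap U_i)\big]\notag\\
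&+\sum_{r=1}^I\big[\nu(S_r\cap W_r\cap U_{<r})-\nu(S_{r-1}\cap W_r\cap U_{<r})\big].\label{chain}
\end{align}

No cube of rank less than $r$ lies inside a cube of rank $r$. Hence $S_r\cap W_r$ is defined by the cubes of rank $r$ alone, and on each of them $S_{r-1}$ is described by a single polynomial. Both $S_r\cap W_r$ and $S_{r-1}\cap W_r$ therefore belong to $\cS_{N_r}$. By \eqref{shell} with $i=r$ and by \eqref{Wr}, the second sum in \eqref{chain} is at most $C(\pen(\Lambda)+e_n(t))$ in absolute value.

The $i$th term of the first sum equals $\nu((U_i\setminus\Omega^*)\cap S_i)-\nu((U_i\cap\Omega^*)\setminus S_i)$. By \eqref{shell} and the inclusion $S_i\diff S\subset\bigcup_{r>i}W_r$, its absolute value is at most
\[
\frac{\lambda_i}4\rho_{(S\diff\Omega^*)\cap U_i}+\frac{\lambda_i}4\sum_{r>i}\rho_{W_r}+C\pi_i\sum_{r\le i}N_r+C2^{-i}e_n(t).
\]
Sum over $i$. Since $|\eta|>\lambda_i/2$ on $U_i$ for $i\ge1$, the first terms contribute at most $\frac12\cE(S)+Kt^{1+\alpha}$. The second and third contribute at most $C\pen(\Lambda)$, by \eqref{Wr} and \eqref{ratios}. The last contribute at most $Ce_n(t)$.
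\end{proof}

\section{Bounds for the approximation error}\label{sec:app}

Let $\rho\in\cM$ and $k=\lfloor\beta\rfloor$. For upper bounds we may assume $p<\infty$, since replacing $p=\infty$ by a finite $p>d/\beta$ enlarges $\cM$ and leaves $\varepsilon_n$ unchanged. Let $P_Q^*\in\Pi_k$ be a best approximation to $\eta$ in $L_p(Q)$. Whitney's inequality, in its summed form valid for all $p>0$ (see \cite{DP}), gives
\begin{equation}\label{whitney}
\sum_{Q\in\cD_j}\|\eta-P_Q^*\|_{L_p(Q)}^p\le C\sup_{|h|\le2^{-j}}\|\Delta_h^{k+1}\eta\|_{L_p}^p\le C2^{-j\beta p}.
\end{equation}
For a cube $Q$ with parent $\widetilde Q$, put $b_Q=\|P_Q^*-P_{\widetilde Q}^*\|_{L_\infty(Q)}$. The equivalence of quasi-norms on $\Pi_k$ and \eqref{whitney} yield
\begin{equation}\label{details}
\sum_{Q\in\cD_j}b_Q^p\le C2^{j(d-\beta p)},\qquad j\ge1 .
\end{equation}
As $Q$ shrinks to $x$, we have $P_Q^*(x)\to\eta(x)$ for Lebesgue almost every $x$, because \eqref{whitney} is summable in $j$. If $\eta$ is continuous, this holds everywhere, because $|P_Q^*(x)-\eta(x)|$ is bounded by a multiple of the oscillation of $\eta$ on $Q$. Thus, for every value of $\sigma$,
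\begin{equation}\label{telescope}
|\eta-P_Q^*|\le\sum_{Q'\subsetneq Q}b_{Q'}\chi_{Q'}\qquad\rho_X\text{-almost everywhere on }Q .
\end{equation}

A \emph{tree partition} is a partition obtained from $\{X\}$ by repeatedly replacing a cube by its $2^d$ children. The next lemma is classical in substance \cite{BS,CDDD}. We include the proof because we need the bound on the levels.

\begin{lemma}\label{tree}
If $\beta p>d$ and $0<t\le1/2$, there is a tree partition into at most $Ct^{-d/\beta}$ cubes, of levels at most $C\log(1/t)$, on each of which $|\eta-P_Q^*|\le2t$ holds $\rho_X$-almost everywhere.
\end{lemma}

\begin{proof}
Let $j_0$ be the least integer with $2^{-j_0\beta}\le t$. For $l\ge1$, select the cubes of level $j_0+l$ with $b_Q>t/l^2$. By \eqref{details}, their number is $N_l\le C2^{j_0d}l^{2p}2^{-l(\beta p-d)}$. In particular, $N_l=0$ for $l>C\log(1/t)$. Starting from $\cD_{j_0}$, subdivide every cube that strictly contains a selected cube. This takes at most $\sum_llN_l\le C2^{j_0d}$ subdivisions. The error bound follows from \eqref{telescope} and $\sum l^{-2}<2$.
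\end{proof}

Let $t_n$ be the smallest number of the form $2^{-I}$ that is at least $\varepsilon_n^{1/(1+\alpha)}$ in cases (a)--(c), and at least $n^{-1/2}$ in cases (d) and (e). For some $\delta>0$,
\begin{equation}\label{tn}
n^{-1/2}\le t_n\le n^{-\delta},\qquad e_n(t_n)\le C\varepsilon_n .
\end{equation}
Indeed, $nt_n^{2+\alpha}$ grows at least like a positive power of $n$ in (a)--(c), while $\theta<1/2$ in (d) and (e).

\begin{prop}\label{approx}
In cases {\rm(a)--(e)}, with $t=t_n$, there is a decorated family $\Lambda$ such that $\cE(S_\Lambda)+\pen(\Lambda)\le C\varepsilon_n$ with high probability.
\end{prop}

\begin{proof}
The family will cover $X$, and each of its cubes will carry $P_Q^*$. Writing $f(x)=P^*_{Q(x)}(x)$, we have
\begin{equation}\label{sign}
|\eta|\le|\eta-f|\qquad\text{on }S_\Lambda\diff\Omega^*.
\end{equation}
In case (a), take the partition of Lemma \ref{tree}. Then $\cE(S_\Lambda)\le K(2t)^{1+\alpha}$ and $\pen(\Lambda)\le Ct^{-1-d/\beta}/n$, as required.

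In cases (b)--(e), we have $0<\theta\le1$ and $d-\beta p=\sigma(1-\theta)$. Put
\[
\Sigma:=\sum_{r=0}^I\lambda_r^{1-p}w_r^\theta=n^{-\theta}\sum_{r=0}^I(r+1)^\theta\lambda_r^{1-p-2\theta}.
\]
According as $p+2\theta$ is greater than, equal to or less than $1$, this is of order $n^{-\theta}t^{1-p-2\theta}$, $n^{-\theta}I^{1+\theta}$ or $n^{-\theta}I^\theta$. Hence $\Sigma\le C\varepsilon_n$.

Let $j_r$ be the least $j\ge1$ with $2^{-j\sigma}\le w_r$. Then $2^{-j_r\sigma}\asymp w_r$ and $j_{r+1}-j_r\le C$. Call the levels $1\le j<j_0$ coarse and the levels $j\ge j_0$ fine. The family $\Lambda$ consists of $X$, whose penalty is at most $e_n(t)$, and of the cubes selected in Steps 1 and 2.

\emph{Step 1: coarse levels.} A chain is a sequence of cubes, each a child of the preceding one. We arrange that $\sum b_Q\le2t$ along every chain of unselected coarse cubes.

If $\theta<1$, select the coarse cubes of level $j$ with $b_Q>t/(j_0-j)^2$. By \eqref{details}, there are at most $Ct^{-p}w_0^{\theta-1}$ of them in all. Each has penalty at most $tw_0$, for a total of at most $C\Sigma$.

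If $\theta=1$ and $(\alpha,\sigma)=(0,d)$, select all coarse cubes. There are at most $C/w_0$, with total penalty at most $Ct\le C\varepsilon_n$.

In the rest of case (b), we work upward from level $j_0-1$, in the spirit of \cite{DPY}. Select $Q$ if it is the first member of a chain of coarse cubes with $\sum b_{Q'}>t$ whose other members are unselected. Chains of unselected cubes then have sum at most $t$. The chains that caused the selections are pairwise disjoint. By H\"older's inequality if $p\ge1$, and by subadditivity if $p<1$, each of them satisfies $\sum b_{Q'}^p\ge t^pj_0^{-(p-1)_+}$. The sum of $b_Q^p$ over all coarse cubes is at most $Cj_0$, and $j_0\le C\log n$. Thus at most $C\ell_nt^{-p}$ cubes are selected, with total penalty at most $C\ell_nt^{-1-p}/n\le C\varepsilon_n$.

\emph{Step 2: fine levels.} For $0\le r<I$, select the cubes of level $j_r\le j<j_{r+1}$ with $b_Q>\lambda_r$. There are at most $C\lambda_r^{-p}w_r^{\theta-1}$ of them. By \eqref{growth}, \eqref{masses} and \eqref{floor}, they all have $\bar\rho_Q\le Cw_r$ with high probability. By \eqref{ratios}, their ranks are then at least $r-C$, and their penalties at most $C\pi_r$. The total penalty is at most $C\Sigma$. Nothing is selected at levels $j\ge j_I$.

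\emph{Step 3: the excess risk.} Let $g=\sum b_Q\chi_Q$, summed over the unselected fine cubes. By \eqref{telescope} and Step 1, $|\eta-f|\le2t+g$. By \eqref{sign}, almost every point of $S_\Lambda\diff\Omega^*$ satisfies $|\eta|\le4t$ or $g\ge|\eta|/2>t$. Therefore
\[
\cE(S_\Lambda)\le K(4t)^{1+\alpha}+2\int_{\{g>t\}}\min\{1,g\}\,d\rho_X .
\]
The functions $g_j=\sum_{Q\in\cD_j}b_Q\chi_Q$ satisfy $\int g_j^p\,d\rho_X\le C2^{-j\sigma\theta}$. If $p\ge1$, Minkowski's inequality bounds the last integral by
\[
t^{1-p}\int g^p\,d\rho_X\le Ct^{1-p}w_0^\theta\le C\Sigma .
\]
If $p<1$, the selection rule gives
\[
\min\{1,g\}\le\sum_{r<I}\lambda_r^{1-p}\sum_{j_r\le j<j_{r+1}}g_j^p+\sum_{j\ge j_I}g_j^p .
\]
Since $\lambda_I=1$, the integral of the right side is again at most $C\Sigma$.
\end{proof}

\section{Risk performance and model selection}\label{sec:risk}

As in \cite{BCDD}, tuning parameters are chosen on a validation sample. Since $\varepsilon_{2n}\asymp\varepsilon_n$, we may suppose that we have two independent samples of size $n$. Fix a degree bound $\bar k\le\log n$, which may grow with $n$. The \emph{grid} consists of the triples $(k,t,\kappa)$ with $0\le k\le\bar k$, where $t\in[n^{-1/2},1/2]$ and $\kappa\in[1,\log n]$ are powers of $2$.

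\subsection*{Algorithm I: Penalized decorated families}

\emph{Step 1.} For each triple of the grid, use the first sample to find a decorated family $\widehat\Lambda$ of degree $k$ that maximizes
\begin{equation}\label{criterion}
\bar\eta_{S_\Lambda}-\kappa\pen(\Lambda).
\end{equation}

\noindent\emph{Step 2.} Among the resulting sets $S_{\widehat\Lambda}$, let $\widehat\Omega$ be one that makes the fewest errors on the second sample.

\begin{theorem}\label{upper}
If $\rho\in\cM$ and $\bar k\ge\lfloor\beta\rfloor$, the output of Algorithm {\rm I} satisfies
\[
\mathbb P\{\cE(\widehat\Omega)>C\varepsilon_n\}\le Cn^{-a},\qquad \mathbb E\,\cE(\widehat\Omega)\le C\varepsilon_n .
\]
In particular, if $\bar k\to\infty$, one classifier attains these bounds on all the classes $\cM$.
\end{theorem}

\begin{proof}
Case (f) is trivial. Otherwise consider $k=\lfloor\beta\rfloor$, $t=t_n$ and a power of two $\kappa\in[\kappa_0,2\kappa_0]$. This triple is in the grid for large $n$. For any competitor $\Lambda$ in \eqref{criterion},
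\[
\cE(S_{\widehat\Lambda})-\cE(S_\Lambda)\le\nu(S_{\widehat\Lambda})-\nu(S_\Lambda)+\kappa\big(\pen(\Lambda)-\pen(\widehat\Lambda)\big).
\]
Applying Theorem \ref{deviation} to both families gives, with high probability,
\begin{equation}\label{oracle}
\cE(S_{\widehat\Lambda})\le3\cE(S_\Lambda)+4\kappa\big(\pen(\Lambda)+e_n(t)\big).
\end{equation}
By Proposition \ref{approx} and \eqref{tn}, the right side is at most $C\varepsilon_n$ for a suitable $\Lambda$.

Now condition on the first sample, and let $\nu'$ be the analogue of $\nu$ for the second. For each of the at most $n$ candidates $S$, the variable $y(\chi_S(x)-\chi_{\Omega^*}(x))$ is bounded by $1$ and has second moment $\rho_{S\diff\Omega^*}\le Kt^\alpha+\cE(S)/t$. By Bernstein's inequality and a union bound, with high probability all candidates satisfy
\[
|\nu'(S)-\nu'(\Omega^*)|\le\frac t2\rho_{S\diff\Omega^*}+\frac{C\log n}{nt}\le\tfrac12\cE(S)+Ce_n(t).
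\]
Minimizing the number of errors is the same as maximizing $\eta_S+\nu'(S)$. Hence
\begin{equation}\label{holdout}
\cE(\widehat\Omega)\le3\min_S\cE(S)+Ce_n(t),
\end{equation}
which proves the first bound. The second follows because $\cE\le1$ and $1/n\le\varepsilon_n$.
\end{proof}

\begin{remark}\label{endpoint}
For arbitrary marginals, the rate (a) persists on the line $\beta p=d$ if the continuous function $\eta$ lies in a ball of the smaller space $B^\beta_q(L_p)$, $q=\min\{1,p\}$. Indeed, by the first inequality of \eqref{whitney}, the numbers $a_j=(\sum_{Q\in\cD_j}b_Q^p)^{1/p}$ then satisfy $\sum a_j^q\le C$. Choose $J$ with $\sum_{j>J}a_j\le t$, and run the upward selection of Step 1 in Proposition \ref{approx} on the levels $1,\dots,J$. The uniform error is at most $2t$. Since the chains are disjoint, the number $N$ of selected cubes satisfies $Nt^p\le(\sum a_j^q)^{p/q}\le C$, by Minkowski's inequality or subadditivity. The proof for case (a) now applies. Such balls are not precompact in the uniform norm, so no bound on their uniform entropy is available.
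\end{remark}

\section{Classification using locally fitted decorated trees}\label{sec:fast}

When $\beta p>d$, the search over polynomials can be replaced by one small convex problem on each cube. The difficulty is that $\rho_X$ is arbitrary, so a fit that is accurate in mean square may be inaccurate on too large a set. We use a few signed averages of the data that control every polynomial pointwise, except on a set containing few sample points. They come from a block version of the pivoted Gaussian elimination used to compute discrete Leja points \cite{BDSV}.

\begin{lemma}\label{pivot}
Suppose that $Q$ contains $N\ge Ds$ sample points, where $s\ge1$ is an integer. From these points alone, one can construct in $O(N)$ operations disjoint sets $A_1,\dots,A_D$ of $s$ of their indices each, signs $\epsilon_i$, and a set
\[
G=\{x\in Q:|\psi_l(x)|\le\mu_l,\ 1\le l\le D\},\qquad\psi_l\in\Pi_k,\quad\mu_l\ge0,
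\]
such that $Q\setminus G$ contains at most $Ds$ sample points, and the averages $L_l(f)=s^{-1}\sum_{i\in A_l}\epsilon_if(x_i)$ satisfy
\begin{equation}\label{norming}
|P(x)|\le2^D\max_l|L_l(P)|,\qquad x\in G,\quad P\in\Pi_k .
\end{equation}
\end{lemma}

\begin{proof}
Fix a basis $\phi_1,\dots,\phi_D$ of $\Pi_k$, and let $T_0$ be the identity on $\Pi_k$. At step $l=1,\dots,D$, put $\psi_l=T_{l-1}\phi_l$. Let $A_l$ consist of $s$ unused indices with the largest values of $|\psi_l(x_i)|$, and let $\epsilon_i$ be the sign of $\psi_l(x_i)$. Put $\mu_l=L_l(\psi_l)$, and $q_l=\psi_l/\mu_l$ if $\mu_l>0$, or $q_l=0$ otherwise. Define the linear map
\[
T_lP=T_{l-1}P-L_l(T_{l-1}P)\,q_l .
\]
With linear-time selection, each step costs $O(N)$.

The points still unused after step $l$ lie in $G^l=\{x\in Q:|\psi_m(x)|\le\mu_m,\ m\le l\}$. For $l=D$ this proves the claim about $Q\setminus G$. The polynomial $T_l\phi_l=\psi_l-\mu_lq_l$ vanishes on $G^l$, also when $\mu_l=0$. It is therefore annihilated by $L_{l+1},\dots,L_D$ and is unchanged by the later steps. By linearity, $T_DP=0$ on $G$ for every $P\in\Pi_k$. In other words,
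\[
P=\sum_lc_lq_l\ \text{ on }G,\qquad c_l=L_l(T_{l-1}P)=L_l(P)-\sum_{m<l}c_mL_l(q_m).
\]
Since $|q_m|\le1$ on $G^m$, we have $|L_l(q_m)|\le1$ for $m<l$. Induction gives $|c_l|\le2^{l-1}\max_m|L_m(P)|$, and \eqref{norming} follows.
\end{proof}

For a cube $Q$ containing $N$ points of the first sample, apply the lemma with each $s=1,2,4,\dots$ not exceeding $N/D$, and call the results $G_s$ and $L_{s,l}$. For larger $s$, put $G_s=\varnothing$. Let $L_{s,l}(y-P)$ be the corresponding signed average of the residuals $y_i-P(x_i)$, and define
\[
\gamma_s(P)=\sum_{l=1}^D\big(|L_{s,l}(y-P)|-3t\big)_+,\qquad \Phi_Q(P)=\sum_{s\le N/D}(s+\log n)\gamma_s(P).
\]
Here and below, $s$ runs over powers of two. Let $\widehat P_Q$ minimize $\Phi_Q$ over $\Pi_k$, with $\widehat P_Q=0$ if $N<D$.

\subsection*{Algorithm II: Pruning of locally fitted trees}

For each triple of the grid, decorate every cube $Q$ with $\widehat P_Q$, and maximize
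\begin{equation}\label{criterion2}
\bar\eta_{S_\Lambda}-\kappa\frac{\#\Lambda}{nt}
\end{equation}
over the tree partitions $\Lambda$ with levels at most $J=\lceil\log^2n\rceil$. Choose $\widehat\Omega$ among the results as in Step 2 of Algorithm I.

\begin{theorem}\label{fast}
Let $\beta p>d$, $\sigma=0$ and $\bar k\ge\lfloor\beta\rfloor$. For every $\rho\in\cM$, the output of Algorithm {\rm II} satisfies
\[
\cE(\widehat\Omega)\le Cn^{-\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d}}
\]
with probability at least $1-Cn^{-a}$, and hence also in expectation.
\end{theorem}

\begin{proof}
Take $(k,t,\kappa)$ as in the proof of Theorem \ref{upper}, and put $m=t^{-d/\beta}$. Let $\Lambda$ be the partition of Lemma \ref{tree}, now decorated with the $\widehat P_Q$. It has at most $Cm$ cubes and is admissible in \eqref{criterion2} for large $n$. Theorem \ref{deviation} is uniform over all decorations, and remains true with the larger penalty $\#\Lambda/(nt)$. So \eqref{oracle} holds with this penalty, and \eqref{holdout} holds as before. Since $m/(nt)\asymp t^{1+\alpha}\asymp\varepsilon_n$, it suffices to show that $\cE(S_\Lambda)\le C\varepsilon_n$ with high probability.

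The sets $Q\setminus G_s$ belong to a fixed class of bounded VC dimension, being Boolean combinations of a cube and $2D$ polynomial inequalities. Each contains at most $Ds$ sample points. By \eqref{masses}, with high probability,
\begin{equation}\label{uncovered}
\rho_{Q\setminus G_s}\le C(s+\log n)/n\qquad\text{for all $Q$ and $s$.}
\end{equation}
Let $Q\in\Lambda$. Applying \eqref{norming} to $\widehat P_Q-P_Q^*$, we obtain, almost everywhere on $G_s$,
\[
|\widehat P_Q-\eta|\le C_1t+2^D\big(\gamma_s(\widehat P_Q)+\gamma_s(P_Q^*)\big),\qquad C_1=2+6\cdot2^D .
\]
At a point of $G_s\cap(S_\Lambda\diff\Omega^*)$, therefore, $|\eta|$ is at most $2C_1t$ or at most twice the last term. The cube $Q$ is covered by $Q\setminus G_1$ and the sets $G_s\setminus G_{2s}$. Using \eqref{uncovered}, and then $\Phi_Q(\widehat P_Q)\le\Phi_Q(P_Q^*)$, we find
\begin{equation}\label{fitbound}
\cE(S_\Lambda)\le Ct^{1+\alpha}+\frac Cn\sum_{Q\in\Lambda}\big(\log n+\Phi_Q(P_Q^*)\big).
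\end{equation}
Since $|\eta-P_Q^*|\le2t$ at the sample points of $Q$ almost surely,
\[
\Phi_Q(P_Q^*)\le\xi_Q:=\sum_{s,l}(s+\log n)\big(|L_{s,l}(y-\eta)|-t\big)_+ .
\]

Condition on $x_1,\dots,x_n$. The $\xi_Q$, $Q\in\Lambda$, are then independent. By Hoeffding's inequality,
\[
\mathbb P\{|L_{s,l}(y-\eta)|>t+z\}\le2e^{-st^2/2}e^{-sz^2/2},\qquad z>0 .
\]
Hence, for every $q\ge2$, the conditional $L_q$ norms satisfy
\[
\|\xi_Q\|_q\le C_q\sum_s(s+\log n)s^{-1/2}e^{-st^2/(2q)}\le C_q(t^{-1}+\log n)\le C_q/t .
\]
The Marcinkiewicz--Zygmund inequality gives $\|\sum_Q(\xi_Q-\mathbb E\xi_Q)\|_q\le C_q\sqrt m/t$. Thus $\sum_Q\xi_Q\le Cm/t$, except with probability at most $C_qm^{-q/2}$. As $m$ is of the order of a positive power of $n$, this probability is at most $Cn^{-a}$ for a suitable $q$. Substitution in \eqref{fitbound} completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:low}

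All cases follow from one construction. It extends the hypercube construction of \cite{AT} by allowing several scales, and several possible positions for each bump.

Fix a smooth function $0\le\varphi\le1$, supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$, and put $\varphi_{l,z}(x)=\varphi(2^l(x-z))$. In this section $x_1$ denotes the first coordinate of $x$. Take finitely many disjoint dyadic cubes in $\{x_1\le1/2\}$, called \emph{boxes}, and divide them into groups of $s\ge2$. Each group has an amplitude $0<\lambda\le1/4$, a mass $w$, and a level $j$ at least as large as the levels of its boxes.

The \emph{site} of a box $B$ with center $z$ is the cube with center $z$ and side $2^{-j-1}$. The \emph{bump} of $B$ is a convex combination of the $\varphi_{l,z}$ with $l$ between the level of $B$ and $j$. It is supported in $B$ and equals $1$ on the site. Unless stated otherwise, the bump is $\varphi_{j,z}$.

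The marginal $\rho_X$ puts mass $w$ uniformly on each site, and the remaining mass uniformly on $\{x_1\ge3/4\}$. Let $\eta_0:X\to[-1,0]$ be smooth, with derivatives bounded independently of $n$. We require that $\eta_0\le-1/2$ on $\{x_1\ge3/4\}$, and that $-2\lambda\le\eta_0\le-\lambda$ on the boxes of amplitude $\lambda$. For each choice $\omega$ of one box in every group, let $\eta_\omega$ be obtained from $\eta_0$ by adding $3\lambda$ times the bump of each chosen box. This defines a measure $\rho_\omega$. We write $\eta_\omega-\eta_0=\sum_{l,z}c_{l,z}\varphi_{l,z}$.

\begin{lemma}\label{groups}
Suppose that, for a constant $C_2$,
\begin{itemize}
\item[\rm(i)] each box satisfies $w\le C_2\min\{|B|,2^{-j\sigma}\}$ and $200\,nw\lambda^2\le\log s$;
\item[\rm(ii)] the sites have total mass at most $\lambda_{\min}^\alpha$, where $\lambda_{\min}$ is the least amplitude;
\item[\rm(iii)] $\|(c_{l,z})_z\|_{\ell_p}\le C_22^{l(d/p-\beta)}$ for all $l$ and $\omega$.
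\end{itemize}
Then all $\rho_\omega$ belong to $\cM$ for some $K$ depending only on $C_2$, $d,\alpha,\beta,p,\sigma$ and the bounds on $\eta_0$. Moreover, every classification rule satisfies
\[
\max_\omega\mathbb E_\omega\,\cE(\widehat\Omega)\ge\frac15\sum_{\rm groups}\lambda w .
\]
\end{lemma}

\begin{proof}
On a site we have $\lambda\le|\eta_\omega|\le2\lambda$, and $\eta_\omega>0$ exactly when its box is chosen. Together with (ii), this gives \eqref{margin}.

Let $Q$ be a dyadic cube of side $\ell$. If $Q$ lies in a box, then $\rho_Q\le w\min\{1,(2^{j+1}\ell)^d\}\le w(2^{j+1}\ell)^\sigma\le C\ell^\sigma$. Otherwise $Q$ contains every box it meets, and $\rho_Q\le(C_2+4)|Q|$. This gives \eqref{growth}.

The terms of $f_l=\sum_zc_{l,z}\varphi_{l,z}$ have disjoint supports. With $k=\lfloor\beta\rfloor$, condition (iii) therefore gives
\[
\|\Delta_h^{k+1}f_l\|_{L_p}\le C2^{-l\beta}\min\{1,2^l|h|\}^{k+1}.
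\]
Raising this to the power $\min\{1,p\}$ and summing over $l$ proves \eqref{besov}, since $0<\beta<k+1$.

Let $\omega$ be uniformly distributed. Fix a group and condition on the choices in all other groups. Estimate the chosen box by one whose site has the largest proportion inside $\widehat\Omega$. If this estimate is wrong, the estimated and the true site together contribute at least $\lambda w$ to $\cE(\widehat\Omega)$.

Two laws on $\{-1,1\}$ with means $v,v'\in[-1/2,1/2]$ have Kullback--Leibler divergence at most $\frac43(v-v')^2$. Any two of the $s$ possible laws of the sample differ on two sites, so their divergence is at most $24nw\lambda^2\le\frac18\log s$. By Fano's inequality for $s\ge3$, and Pinsker's for $s=2$, the estimate is wrong with probability at least $1/5$. It remains to sum over the groups.
\end{proof}

\begin{theorem}\label{lower}
There are $K_0$ and $c>0$, depending only on $d,\alpha,\beta,p,\sigma$, such that for $K\ge K_0$ and all large $n$, every classification rule satisfies
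\[
\sup_{\rho\in\cM}\mathbb E\,\cE(\widehat\Omega)\ge c\,\varepsilon_n .
\]
\end{theorem}

\begin{proof}
\emph{Cases {\rm(a), (b), (c)} and {\rm(f)}.} Let $t=\varepsilon_n^{1/(1+\alpha)}$ in (a)--(c), and $t=1/4$ in (f). Take $m$ groups, where
\[
s=2,\qquad\lambda=t,\qquad w=\frac1{400nt^2},\qquad m=\Big\lfloor\frac{t^\alpha}{2w}\Big\rfloor\asymp nt^{2+\alpha}.
\]
The boxes have the least level $j_*$ with $2^{j_*d}\ge4m$, so that $w\le C|B|$. Let $\eta_0=-t-\psi(x_1)/2$, where $0\le\psi\le1$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[3/4,1]$. Lemma \ref{groups} will give the bound $mtw/5\asymp\varepsilon_n$, once levels and bumps are chosen so that $w\le C2^{-j\sigma}$ and (iii) hold. For $\sigma>0$, put
\[
j^*=\max\{j_*,\lceil\sigma^{-1}\log_2(1/w)\rceil\}.
\]
Since $2^{-j_*\sigma}\ge|B|\ge cw$, we have $2^{-j^*\sigma}\asymp w$.

In case (a), take $j=j_*$. Then $2^{jd}\asymp m\asymp t^{-d/\beta}$, and $tm^{1/p}\asymp2^{j(d/p-\beta)}$.

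In case (c), take $j=j^*$. Then $t^{\alpha+p}\asymp w^\theta$, and $mt^p\asymp w^{\theta-1}\asymp2^{j(d-\beta p)}$.

In case (b), take $j=j^*$. The number of levels from $j_*$ to $j^*$ is
\[
N=j^*-j_*+1=\Big(\frac1\sigma-\frac1d\Big)\log_2(nt^2)+\frac\alpha d\log_2\frac1t+O(1).
\]
This is of order $1$ if $(\alpha,\sigma)=(0,d)$, and of order $\log n$ otherwise. Hence $mt^p\asymp\ell_n\asymp N^{\max\{1,p\}}$. If $p\ge1$, use the bumps $N^{-1}\sum_{l=j_*}^{j^*}\varphi_{l,z}$, so that $\sum_zc_{l,z}^p\le m(3t/N)^p\le C$. If $p<1$, distribute the groups evenly among these $N$ levels, and use the bumps $\varphi_{l,z}$ in a group assigned to $l$. Then $\sum_zc_{l,z}^p\le\lceil m/N\rceil(3t)^p\le C$.

In case (f) with $\sigma>0$, take $j=j^*$. Then $m\le1/w\le2^{j\sigma}\le2^{j(d-\beta p)}$. If $\sigma=0$, give the $i$th group the level $j=j_*+i$. Each level then has at most one nonzero coefficient, and (iii) holds because $d/p\ge\beta$.

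\emph{Cases {\rm(d)} and {\rm(e)}.} Let $\eta_0=-x_1$, $\epsilon=\theta/(5+2\alpha+d)$ and $s=\lceil n^\epsilon\rceil$. For each power of two $\lambda\in[n^{-\epsilon},1/4]$, take $m_\lambda$ groups of amplitude $\lambda$, mass $w_\lambda$ and level $j_\lambda$, where
\[
w_\lambda=\frac{\log s}{200n\lambda^2},\qquad m_\lambda=\lfloor\lambda^{-p}w_\lambda^{\theta-1}\rfloor,\qquad j_\lambda=\lceil\sigma^{-1}\log_2(1/w_\lambda)\rceil .
\]
Their boxes have level $\lceil d^{-1}\log_2(1/w_\lambda)\rceil$ and lie in the slab $\{\lambda\le x_1<2\lambda\}$. Since $p+2\theta\le1$, for large $n$ we have
\[
\sum_\lambda sm_\lambda w_\lambda\le Cn^{2\epsilon}\Big(\frac{\log n}n\Big)^\theta\le n^{-\theta/2}\le\min\{\lambda_{\min},\lambda_{\min}^\alpha\}.
\]
This proves (ii). It also shows that the boxes fit in their slab, since each has volume at most $w_\lambda\le\lambda^d$. Condition (i) holds by construction. Each level equals $j_\lambda$ for a bounded number of $\lambda$, and $m_\lambda\lambda^p\le w_\lambda^{\theta-1}\le2^{j_\lambda(d-\beta p)}$, which gives (iii). Lemma \ref{groups} yields a lower bound of order
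\[
\sum_\lambda\lambda m_\lambda w_\lambda\asymp\Big(\frac{\log n}n\Big)^\theta\sum_\lambda\lambda^{1-p-2\theta}.
\]
The last sum is of order $\log n$ in case (d), and of order $1$ in case (e).
\end{proof}

\section{Numerical implementation}\label{sec:num}

We count arithmetic operations and comparisons on real numbers, first for fixed $d$ and $\bar k$.

In Algorithm I, a cube enters \eqref{criterion} only through its trace on the sample, and a polynomial only through its signs there. Cubes with empty or repeated traces are never needed. The at most $2n$ nonempty traces form a tree, which can be read from the binary expansions of the coordinates. Enumerating the faces of the arrangement of hyperplanes $\{P:P(x_i)=0\}$ in $\Pi_k$ gives, in $n^{O(D)}$ operations, a list $\mathcal P$ of polynomials that realizes all sign patterns. We include the constant $-1$ in it.

Let $F(Q,P)$ be the optimal contribution of the trace $Q$ when it inherits the polynomial $P$ from above. Then
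\[
F(Q,P)=\max\Big\{H(Q,P),\ \max_{P'\in\mathcal P}H(Q,P')-\kappa\pi_{r(Q)}\Big\},
\]
where $H(Q,P)$ is the sum of $F(Q',P)$ over the children $Q'$ of $Q$, or $\bar\eta_{Q\cap\{P\ge0\}}$ if $Q$ is a leaf. The maximum of \eqref{criterion} is $F(X,-1)$, and backtracking gives a maximizer. The cost is $n^{O(D)}$.

In Algorithm II, it never pays to subdivide a cube without sample points, so only $O(nJ)$ cubes are visited. On a cube with $N\ge2$ points, the applications of Lemma \ref{pivot} cost $O(N\log N)$ in total, and they do not depend on $t$ or $\kappa$. The function $\Phi_Q$ is nonnegative, and is affine on each cell of an arrangement of $O(\log N)$ hyperplanes in $\Pi_k$. Its minimum is therefore attained on a minimal face of the arrangement. Such a face is an intersection of at most $D$ hyperplanes, and $\Phi_Q$ is constant on it. Testing one point of each such intersection finds $\widehat P_Q$ in $O(\log^{D+1}N)=O(N)$ operations. Summing over the cubes, the $J+1$ levels and the $O(\log n)$ values of $t$, all local fits cost $O(n\log^3n)$.

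The criterion \eqref{criterion2} is additive over the cubes of the partition. For each triple it is maximized in $O(nJ)$ operations by the bottom-up pruning of \cite{CART}, and the result is evaluated on the second sample at the same cost. The total is
\[
O(n\log^3n\,\log\log n).
\]
Only the implied constant depends on $d$ and $\bar k$. If $\bar k$ tends to infinity slowly enough, the cost is $O(n\log^4n)$, and Theorem \ref{fast} holds for all $\beta>0$ at once. We do not know whether a nearly linear cost is also compatible with the exact rates in cases (b)--(e).

\end{document}
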